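\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\bx}{\bar x}
\newcommand{\bO}{\bar\Omega}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Allen--Cahn with contact energy]{Error estimates past singularities for
the Allen--Cahn equation with boundary contact energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Allen--Cahn equation, contact angle, mean curvature flow, viscosity
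solutions, Neumann type problems, rate of convergence}
\subjclass[2020]{35K57, 35K61, 35D40, 53E10}

\begin{abstract}
We prove that the Allen--Cahn equation with potential $W$ and boundary contact
energy $\sigma$ converges to the level set mean curvature flow with the contact
angle given by Young's law, with an error of order $\e^{1/3}|\log\e|$. The
estimate holds through all singularities, in every dimension and every smooth
bounded domain, and the angle may vary along the wall. The structural assumption
is $|\sigma_u|\le\kappa\sqrt{2W}$ with $\kappa<1$. For monotone contact energies
this threshold is sharp: if $|\sigma_u|>\sqrt{2W}$ somewhere, convergence can
fail once the interface has hit the wall.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the limit $\e\to0$ in the following boundary value problem:
\begin{align}
\cL u:=\e^2(u_t-\Delta u)+W'(u)&=0\qquad\text{in}\quad\Omega\times(0,\infty),
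\label{AC}\\
\cB u:=\e\,\del_nu+\sigma_u(x,u)&=0\qquad\text{on}\quad\del\Omega\times(0,\infty).
\label{RB}
\end{align}
Here $\Omega\subset\R^N$ is a smooth bounded domain with outward unit normal $n$,
and $W$ is a double well potential with wells at $\pm1$. The problem is a
gradient flow of Cahn's wetting energy \cite{Ca},
\[
\int_\Omega\Big(\frac\e2|Du|^2+\frac1\e W(u)\Big)+\int_{\del\Omega}\sigma(x,u),
\]
whose $\Gamma$-limit was found by Modica \cite{Mo}. In 1992 Owen and Sternberg
\cite{OS} predicted by formal asymptotics that the interface between the two
phases moves by mean curvature, and that it meets the wall at the angle given by
Young's law. In level set form this motion is the Neumann type problem
\begin{align}
\cM v:=v_t-\tr\Big[\Big(I-\frac{Dv\otimes Dv}{|Dv|^2}\Big)D^2v\Big]&=0
\qquad\text{in}\quad\Omega\times(0,\infty),\label{MC}\\
G(x,Dv):=Dv\cdot n(x)+a(x)|Dv|&=0\qquad\text{on}\quad\del\Omega\times(0,\infty),
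\label{CA}
\end{align}
where
\[
a(x)=\frac{\sigma(x,1)-\sigma(x,-1)}{c_0},\qquad c_0=\int_{-1}^1\sqrt{2W}.
\]
We justify the prediction for all times and with a rate. Roughly, we show that
if $|\sigma_u|\le\kappa\sqrt{2W}$ for some $\kappa<1$, then on bounded time
intervals the diffuse interface is contained in the set
\[
\{|v|\le C\e^{1/3}|\log\e|\}.
\]
We also show that the prediction is in general false without such a condition.

When there is no contact energy the limit is well understood. Global convergence
to the level set flow is due to Evans, Soner and Souganidis \cite{ESS} in $\R^N$,
and Alfaro, Droniou and Matano \cite{ADM} obtained a rate in that setting.
Katsoulakis, Kossioris and Reitich \cite{KKR} treated $\sigma=0$ in convex
domains. Barles and Da Lio \cite{BDL} treated general domains and boundary
conditions of the form $G(x,t,Du)=0$, where the angle is imposed directly on the
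gradient of $u$.

Much less has been proved for \eqref{RB}. Abels and Moser \cite{AM} obtained
convergence for angles close to $90^\circ$. Hensel and Moser \cite{HM} allowed
any constant angle and proved an $L^1$ rate $\e^{1/2}$ for a class of monotone
$\sigma$, and the rate $\e$ when $\sigma'=a\sqrt{2W}$. Both results are
two-dimensional and stop at the first singularity. The global results are
conditional. Hensel and Laux \cite{HL} obtain $BV$ solutions assuming that the
energies converge. Marshall-Stevens, Takada, Tonegawa and Workman \cite{MTTW}
obtain a varifold form of the angle condition assuming non-concentration at the
boundary. For a different approximation, by minimizing movements, convergence to
\eqref{MC}--\eqref{CA} was proved by Eto and Giga \cite{EG} in convex domains and
recently by Eto and Jang \cite{EJ} in general ones. We know of no published
unconditional convergence theorem past singularities for \eqref{AC}--\eqref{RB}
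with $a\neq0$, with or without a rate.

Our starting point is the continuous dependence argument of Jakobsen and
Georgelin \cite{JG}. They compare two Neumann type problems by doubling the
variables with the test function of Barles \cite{Ba}. This function contains a
term $-B(d(x)+d(y))$, where $d$ is the distance to the boundary, and $B$ is taken
so large that neither boundary condition can hold at a maximum point. The
mismatch between the boundary conditions then turns into an error of size $B$ in
the equation, and the parameters are optimized instead of being sent to zero. We
compare \eqref{AC}--\eqref{RB} with \eqref{MC}--\eqref{CA} in the same way.

The difficulty is that our two boundary conditions are not close. On a planar
transition layer with unit normal $\nu$, condition \eqref{RB} reads
$\nu\cdot n+\sigma_u/\sqrt{2W}=0$, and the quotient agrees with $a$ only on
average across the layer. The pointwise mismatch, which is what \cite{JG}
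measures, is of order one. We replace it by a dynamic statement (Lemma
\ref{spread}): a phase whose contact angle is too large by $\e^{1/3}|\log\e|$
spreads along the wall by many interface widths. This excludes contact near the
wall with $B$ of order $\e^{1/3}|\log\e|$. In the interior we use a distance
function barrier as in \cite{ESS}.

Section \ref{sec:res} contains the assumptions and results. The error estimate is
proved in Section \ref{sec:pf}, and in Section \ref{sec:fail} we apply it to
produce the counterexample. The test function is constructed in Appendix
\ref{sec:phi}, and the two-dimensional profile behind Lemma \ref{spread} in
Appendix \ref{sec:U}.

\subsection*{Notations}
We set
\[
g=\sqrt{2W},\qquad \psi(s)=\int_{-1}^sg,\qquad m_\pm=\sqrt{W''(\pm1)},\qquad
l=|\log\e|,\qquad r=\e^{1/3}l,
\]
and let $q$ solve $q'=g(q)$, $q(0)=0$. Then $q''=W'(q)$, and $q\to\pm1$
exponentially at $\pm\infty$. We fix $d\in C^\infty(\R^N)$, with bounded
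derivatives, that is positive in $\Omega$, equals the signed distance near
$\del\Omega$, and satisfies $|d|,|Dd|\le1$. Thus $n=-Dd$ on $\del\Omega$. The
time slices of a space-time set $E$ are written $E_t$, and $[\,\cdot\,]_1$ is the
Lipschitz seminorm. The positive constants $c,C$ do not depend on $\e$, which is
always taken small.

Sub- and supersolutions of \eqref{AC}--\eqref{RB} are classical. They take values
in $[-1,1]$, are continuous on $\bO\times[0,\infty)$, and are $C^2$ on
$\bO\times(0,\infty)$. For the limit problem we use the usual weak notion
\cite{CIL}.

\begin{definition}
An upper semicontinuous function $v$ on $\bO\times[0,\infty)$ is a
\emph{subsolution} of \eqref{MC}--\eqref{CA} if the following holds whenever
$\varphi\in C^2$ and $v-\varphi$ has a local maximum at $(x_0,t_0)$, $t_0>0$:
either $\cM\varphi\le0$ at this point, or $x_0\in\del\Omega$ and
$G(x_0,D\varphi)\le0$. If $D\varphi=0$, the operator $\cM$ is replaced by its
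lower semicontinuous envelope. \emph{Supersolutions} are defined symmetrically,
and a \emph{solution} is both.
\end{definition}

\section{The main results}\label{sec:res}

We use the following assumptions on the domain, the potential, and the wall.
\medskip

\noindent({\bf H0}) $\Omega\subset\R^N$, $N\ge2$, is a bounded domain with
$C^\infty$ boundary.
\medskip

\noindent({\bf H1}) $W\in C^\infty([-1,1])$, $W>0$ in $(-1,1)$,
$W(\pm1)=W'(\pm1)=0$, and $W''(\pm1)>0$.
\medskip

\noindent({\bf HB}) $\sigma\in C^\infty(\del\Omega\times[-1,1])$, and
$|\sigma_u(x,u)|\le\kappa g(u)$ for some $\kappa\in(0,1)$.

\begin{remark}
By (H1), $g$ is smooth on $[-1,1]$ and comparable to $1-|u|$. Condition (HB)
appears in the work of Kagaya and Tonegawa \cite{KT} on critical points. It gives
$|a|\le\kappa$, and any smooth angle function with values in $(0,\pi)$ can occur.
We extend $a$ smoothly to $\R^N$ with $|a|\le\kappa$, and put
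$\bar\kappa=(1+\kappa)/2$.
\end{remark}

Both problems are well posed. The constants $\pm1$ solve \eqref{AC}--\eqref{RB},
so continuous data with values in $[-1,1]$ generate a global classical solution.
For every $v_0\in C(\bO)$, problem \eqref{MC}--\eqref{CA} has a unique continuous
solution with $v(\cdot,0)=v_0$, and $|v|\le\max|v_0|$; see \cite{Ba,IS}. Our main
result compares the two problems.

\begin{theorem}[Error estimate]\label{main}
Assume (H0), (H1), (HB), and let $T>0$. There are $\e_0,C>0$, depending only on
$\Omega,W,\sigma,T$, with the following property. Let $\e\le\e_0$, let
$v\in C(\bO\times[0,\infty))$ have Lipschitz initial value $v_0$, and set
$\lambda=C(1+[v_0]_1)\,r$.

\smallskip\noindent
(a) If $v$ is a subsolution of \eqref{MC}--\eqref{CA}, $u$ is a supersolution of
\eqref{AC}--\eqref{RB}, and $u(\cdot,0)\ge1-\e^2$ on $\{v_0\ge r\}$, then
\[
u\ge1-C\e^2\qquad\text{on}\quad\{v\ge\lambda\}\cap\{t\le T\}.
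\]
(b) If $v$ is a supersolution, $u$ is a subsolution, and $u(\cdot,0)\le-1+\e^2$
on $\{v_0\le-r\}$, then $u\le-1+C\e^2$ on $\{v\le-\lambda\}\cap\{t\le T\}$.
\end{theorem}

No energy bound is assumed, and the initial value of $u$ is arbitrary on
$\{|v_0|<r\}$. The sharp interface limit follows at once.

\begin{theorem}\label{rate}
Assume (H0), (H1), (HB). Let $v$ solve \eqref{MC}--\eqref{CA} with Lipschitz
initial value $v_0$, and let $u^{\e,s}$ solve \eqref{AC}--\eqref{RB} with initial
value $q((v_0-s)/\e)$. Then $u^{\e,s}\to\sign(v-s)$ locally uniformly in
$\{v\ne s\}$, up to the wall, for every $s\in\R$. Moreover, with $M=\max|v_0|$,
\[
\sup_{\bO\times[0,T]}\ \int_{-M}^M|u^{\e,s}-\sign(v-s)|\,ds\le C\e^{1/3}|\log\e|.
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} to $u^{\e,s}$ and $v-s$. The integrand is at most
$C\e^2$ if $|v-s|\ge\lambda$, and at most $2$ otherwise.
\end{proof}

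Next we consider contact energies that violate (HB). We assume that
\begin{equation}\label{dry}
\sigma(s)+|\psi(s)-\psi(s')|>\sigma(s')\qquad\text{for }s'=\pm1,\quad
s\in[-1,1]\setminus\{s'\}.
\end{equation}
This says that a boundary layer always costs energy. Hence $|a|<1$, and $a$ gives
the contact angle of the $\Gamma$-limit in \cite{Mo}.

\begin{theorem}[Sharpness of (HB)]\label{fail}
Assume (H1). Let $\sigma\in C^\infty([-1,1])$ be monotone and satisfy
$\sigma'(\pm1)=0$ and \eqref{dry}. Suppose that $|\sigma'|>g$ at some point. Then
there is a smooth bounded domain $\Omega\subset\R^2$, and a signed distance
function $v_0$ to a circle contained in $\Omega$, such that in the notation of
Theorem \ref{rate}
\[
\lim_{\e\to0}u^{\e,0}=-\sign v\ne0\qquad\text{in}\quad O\times(t_1,\infty)
\]
for some $t_1>0$ and some nonempty open set $O\subset\Omega$.
\end{theorem}

\begin{remark}
An example is $\sigma=ac_0\big(1-(1-\psi/c_0)^k\big)$ with $0<a<1$ and an integer
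$k>1/a$. It belongs to the class of \cite{HM}. So convergence to Young's motion
can hold as long as the flow is smooth, and fail afterwards.
\end{remark}

\begin{remark}
We do not claim that the exponent $1/3$ is optimal; for smooth planar flows the
rates in \cite{AM,HM} are better. The borderline case $\kappa=1$ and contact
energies with $\sigma_u(x,\pm1)\ne0$ are not treated here.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:pf}

It suffices to prove (a), since (b) follows on replacing $u,v,W,\sigma$ by
$-u$, $-v$, $W(-\,\cdot)$, $\sigma(x,-\,\cdot)$. We need two lemmas on $u$ and two
lemmas on $v$.

First we make $u$ a strict supersolution near the wells, by a vertical shift in
the spirit of \cite{FM}. Let $\omega_\pm(h)=1+K_0e^{-\bar\kappa m_\pm h}$, where
$K_0$ is so large that
\begin{equation}\label{om}
0\le\omega_\pm''\le\bar\kappa^2m_\pm^2\omega_\pm,\qquad
-\omega_\pm'(0)>\kappa m_\pm\omega_\pm(0).
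\end{equation}
Put $\omega(s,h)=\frac{1+s}2\omega_+(h)+\frac{1-s}2\omega_-(h)$ and define $w$ by
$u=w-\e^2\omega(w,d/\e)$. The right hand side is affine in $w$ with slope
$1+O(\e^2)$. Since $\omega_\pm\ge1$,
\begin{equation}\label{wb}
|w-u|\le C\e^2,\qquad w\ge-1+\tfrac12\e^2,\qquad w\ge1\ \text{ where }\ u\ge1-\e^2.
\end{equation}

\begin{lemma}\label{strict}
At points where $t>0$ and $w\le1$,
\begin{align}
\cL w&\ge c\e^2-C\e^2\big(g(w)+\e|Dw|\big)&&\text{in }\Omega,\label{Lw}\\
\cB w&\ge c\e^2-C\e^2g(w)&&\text{on }\del\Omega.\label{Bw}
\end{align}
\end{lemma}

\begin{proof}
Insert the definition of $w$ in $\cL u\ge0$ and $\cB u\ge0$, and expand $W'$ and
$\sigma_u$ at $w$. As $|W'|+|\sigma_u|\le Cg$, this gives
\begin{align*}
(1-\e^2\omega_s)\cL w&\ge\e^2\big[\omega W''(w)-\omega_{hh}|Dd|^2\big]
-C\e^2\big(g(w)+\e|Dw|+\e\big),\\
(1-\e^2\omega_s)\cB w&\ge\e^2\big[\omega\sigma_{uu}(x,w)-\omega_h\big]
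-C\e^2\big(g(w)+\e^2\big).
\end{align*}
By (HB), $|\sigma_{uu}(x,\pm1)|\le\kappa m_\pm$. So by \eqref{om} both square
brackets are at least $c$ when $w=\pm1$, and hence at least $c-Cg(w)$ in general.
\end{proof}

The next lemma is where Young's law enters.

\begin{lemma}[Spreading]\label{spread}
Fix $M\ge1$ and let $\e$ be small depending on $M$. Let $z\in\del\Omega$,
$t_0>0$, and let $\nu$ be a unit vector with
\begin{equation}\label{ang}
a(z)+r/2\le\nu\cdot Dd(z)\le\bar\kappa.
\end{equation}
Set $Z=\{x\in\bO:|x-z|^2\le\e\}\times[(t_0-\e)^+,t_0]$. Suppose that $w\ge1-\e^3$
at all points of $Z$ where $t=0$ or
\begin{equation}\label{wedge}
\nu\cdot(x-z)\ge M\Big(\e l+\frac{|x-z|^2+t_0-t}{r}\Big).
\end{equation}
Then $w(x,t_0)\ge1-2\e^3$ for all $x\in\bO$ with $|x-z|\le M\e l$.
\end{lemma}

\begin{proof}
We choose
\[
\mu=l^{9/8},\qquad S=\e^{-1/3}l^{3/4},\qquad H=\frac{8\mu}r,\qquad
\gamma=\frac r{8H}=\frac{\e^{2/3}l^{7/8}}{64}.
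\]
Writing $\ll$ when the quotient tends to zero with $\e$, we have
\begin{equation}\label{par}
l+\e S^2/r\ll\mu\ll H\ll S,\qquad \e S+\mu^2/S^2\ll\gamma.
\end{equation}
Let $\alpha,\Gamma,\zeta,U$ be as in Lemma \ref{prof} for these $z,H,\gamma$. By
\eqref{U3} with $\rho=\mu/2$,
\begin{equation}\label{tail}
|U(Y,h)-\sign(Y-\zeta(h))|\le\e^3\qquad\text{if}\quad h\le H,\quad
|Y-\zeta(h)|\ge\mu/2.
\end{equation}
Take coordinates in which $z=0$, $Dd(0)=e_N$ and
$\nu=\sqrt{1-\alpha_*^2}\,e_1+\alpha_*e_N$. Put
\[
X=\frac{x_1}\e,\quad h=\frac{d(x)}\e,\quad
\Theta=\frac{x_2^2+\dots+x_{N-1}^2+t_0-t}{(\e S)^2},\quad Y=X+\mu(1-2\Theta).
\]
We claim that $w>V:=U(Y,h)-\e^3$ in the compact set
$R=Z\cap\{|X|\le S,\ h\le H,\ \Theta\le1\}$. The lemma then follows from
\eqref{tail}, because $Y-\zeta(h)\ge\mu/2$ when $t=t_0$ and $|x|\le M\e l$.

In $Z$ we have $x_N/\e=h+O(1)$. So in $R$ we have $|x|^2+t_0-t\le C(\e S)^2\ll\e$
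and
\[
\nu\cdot x/\e=\sqrt{1-\alpha_*^2}\,\big(X+\Gamma(\alpha_*)h\big)+O(1).
\]
By \eqref{par}, the points of $R$ with $X+\Gamma(\alpha_*)h\ge\mu/2$ therefore
satisfy \eqref{wedge}. At these points, and where $t=0$, we have $w\ge1-\e^3>V$.

Consider a point of $R$ where $|X|=S$, $h=H$ or $\Theta=1$. If
$Y-\zeta(h)\le-\mu/2$, which includes the case $X=-S$, then $V\le-1<w$ by
\eqref{tail}. Otherwise we use that $\alpha\le\alpha_*-r/4$ on $[0,H]$ and
$\Gamma'\ge1$, so that $\zeta(h)+\Gamma(\alpha_*)h\ge rh/4$. This gives
\[
X+\Gamma(\alpha_*)h\ge-\tfrac32\mu+2\mu\Theta+\tfrac14rh.
\]
The right hand side is at least $\mu/2$ if $\Theta=1$ or $h=H$, and the left hand
side is at least $\mu/2$ if $X=S$. Hence $w>V$ at all such points.

If the claim fails, take a point of $R$ with $w\le V$ and $t$ minimal. By the
above, a backward neighborhood of it in $\bO\times[0,t_0]$ lies in $R$. So $V$
touches $w$ from below there. We have
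\[
|\e DY|^2=1+O(\mu^2/S^2),\qquad \e DY\cdot Dd=O(\e S),\qquad |\e Dh|=1,
\]
and $\e^2(|Y_t|+|\Delta Y|+|\Delta h|)\le C(\mu/S^2+\e)$. By \eqref{U1},
\eqref{U2} and \eqref{par}, if the point is interior then
\[
\cL w\le-\tfrac12\gamma g(U)+C\e^3,\qquad g(w)+\e|Dw|\le Cg(U)+C\e^3.
\]
This contradicts \eqref{Lw}. If the point is on the wall, we also use
$|\sigma_u(x,U)-\sigma_u(z,U)|\le C|x-z|\,g(U)$, which holds since
$\sigma_u(\cdot,\pm1)=0$. We get $\cB w\le-\frac12\gamma g(U)+C\e^3$, which
contradicts \eqref{Bw}.
\end{proof}

We turn to $v$. Let $E=\{v\ge\lambda\}\subset\bO\times[0,\infty)$. In the next two
lemmas $\lambda\in\R$ is arbitrary, and the constants depend on neither $\lambda$
nor $v$. The first lemma uses $\sigma$ only through the bound $|a|\le\kappa$.

\begin{lemma}\label{lemE}
(a) Let $(y_0,t_0)\in E$, $t_0>0$. Let $\varphi$ be $C^2$ near this point, vanish
at it, and be nonnegative on $E\cap\{t\le t_0\}$ near it. Suppose that at this
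point $D\varphi\ne0$, and $G(y_0,D\varphi)>0$ if $y_0\in\del\Omega$. Then
$\cM\varphi(y_0,t_0)\le0$.

\smallskip\noindent
(b) Let $\varphi\in C(\bO\times[t_1,t_2])$, with $\varphi(\cdot,t_1)>0$ on
$E_{t_1}$. Suppose that $\varphi$ is $C^2$ near each of its zeros in $E$, and that
at such zeros $D\varphi\ne0$, $\cM\varphi>0$, and $G(y,D\varphi)>0$ if
$y\in\del\Omega$. Then $\varphi>0$ on $E\cap\{t_1\le t\le t_2\}$.

\smallskip\noindent
(c) There are $L,c>0$ such that $\dist(y,E_s)\le L\sqrt{t-s}$ whenever $y\in E_t$
and $0\le s\le t\le s+c$.
\end{lemma}

\begin{proof}
(a) The problem is geometric, so $v_k=(1+e^{-k(v-\lambda)-\sqrt k})^{-1}$ is a
continuous subsolution. Adding $\delta/(t_0-t)$ to test functions and sending
$\delta\to0$, we see that $v_k$ satisfies the subsolution inequality also at
maxima relative to $\{t\le t_0\}$. By stability the same holds for the upper
relaxed limit of $v_k$ on $\{t\le t_0\}$, which is $\mathbf 1_E$. This gives (a).

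(b) We first show that each $(y_0,t_0)\in E$ with $t_0>0$ is a limit of points of
$E\cap\{t<t_0\}$. Suppose this set misses an open neighborhood of $(y_0,t_0)$. If
the neighborhood contains a point of $(E_{t_0}\cap\Omega)\times\{t_0\}$, test
$\mathbf 1_E$ there with $t-t_0$ to get $1\le0$. Otherwise $k(t-t_0)-d$
contradicts (a) for large $k$, since $G(y_0,n)=1+a>0$.

If (b) fails, let $t_0>t_1$ be the first time at which $\varphi\le0$ somewhere on
$E$. By what we just proved, $\varphi\ge0$ on $E\cap\{t_1\le t\le t_0\}$. This
contradicts (a).

(c) Let $\Phi$ be the test function of Appendix \ref{sec:phi}. For $s\le t'\le t$
and small $\delta>0$, put
\[
\varphi(y',t')=\Phi(y,y',\rho),\qquad \rho=\sqrt{k(t-t')+\delta}.
\]
By Lemmas \ref{phi1} and \ref{phi2}, at the zeros of $\varphi$ we have
$D\varphi\ne0$, $G>0$ on the wall, and
$\cM\varphi\ge((1-\kappa)k/2-C)/\rho>0$ for a large fixed $k$. As
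$\varphi(y,t)<0$, part (b) gives $y'\in E_s$ with $\varphi(y',s)\le0$. Hence
$|y-y'|\le C\sqrt{k(t-s)+\delta}$, and we send $\delta\to0$.
\end{proof}

Now we double the variables. With a constant $\Lambda$ to be fixed below, set
\[
\tau=\Big(\frac{(1-\kappa)r}{4L}\Big)^2,\qquad
\rho(t,j)=e^{\Lambda(T-t)}\Big(2-\frac j\tau\Big)r,
\]
\[
A=\big\{(x,t)\in\bO\times[0,T]:\ \Phi(x,y,\rho(t,j))\le0\ \text{ for some }
j\in[0,\tau],\ y\in E_{t+j}\big\}.
\]
Here $r\le\rho\le Cr$. The set $A$ is compact, and $E_t\subset A_t$ for $t\le T$.

\begin{lemma}\label{lemA}
For a suitable $\Lambda$ the following holds for all $(\bx,t_0)\in A$, $t_0>0$.

\smallskip\noindent
(a) Either $A$ contains a neighborhood of $(\bx,t_0)$ in $\bO\times[0,t_0]$, or
there is a unit vector $\nu$ such that, for $(t_0-\tau/2)^+\le t\le t_0$,
\begin{equation}\label{inA}
A_t\supset\big\{x\in\bO:\ \nu\cdot(x-\bx)\ge C(|x-\bx|^2+t_0-t)/r\big\},
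\end{equation}
and such that $\nu\cdot Dd(\bx)\ge a(\bx)+r$ if $d(\bx)\le r^2$.

\smallskip\noindent
(b) $\dist(\bx,A_t)\le C(t_0-t)/r$ for $t<t_0$ close to $t_0$.

\smallskip\noindent
(c) Let $\bx\in\Omega$. Let $\varphi$ be $C^2$ near $(\bx,t_0)$ and nonnegative on
$A\cap\{t\le t_0\}$ near this point, with $\varphi=0$ and $D\varphi\ne0$ at it.
Then $\cM\varphi\le-r|D\varphi|$ at $(\bx,t_0)$.
\end{lemma}

\begin{proof}
Take $j$ and $y$ as in the definition of $A$. We may assume $j\le\tau/2$. Indeed,
if $j>\tau/2$, Lemma \ref{lemE}(c) gives $y'\in E_{t_0}$ with
$|y-y'|\le L\sqrt\tau$, and by Lemma \ref{phi1}(a)
\[
\Phi(\bx,y',\rho(t_0,0))\le\Phi(\bx,y,\rho(t_0,j))+2L\sqrt\tau-(1-\kappa)r/2\le0.
\]
Write $\rho=\rho(t_0,j)$. Using the same $y$ with $j+t_0-t$ in place of $j$, we
find that
\[
A_t\supset\{x\in\bO:\Phi(x,y,\rho)+C(t_0-t)/r\le0\}\qquad\text{for}\quad
(t_0-\tau/2)^+\le t\le t_0.
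\]
If $\Phi(\bx,y,\rho)<0$, the first alternative in (a) holds, and so does (b).
Otherwise let $p,p'$ be as in Lemma \ref{phi1} and put $\nu=p/|p|$. The second
alternative then follows from \eqref{semi} and Lemma \ref{phi2}. To get (b) from
\eqref{inA}, move from $\bx$ in the direction $\nu$ if $\bx\in\Omega$. If
$\bx\in\del\Omega$, use the direction $\nu+Dd(\bx)$, whose scalar products with
$\nu$ and $Dd(\bx)$ are at least $1-\kappa$.

In (c) we must have $\Phi(\bx,y,\rho)=0$ and $D\varphi=\theta p$ with $\theta>0$.
Choose an orthogonal matrix $P$ that maps $p'/|p'|$ to $\nu$, with
$|P-I|\le C\rho$. The implicit function theorem gives a smooth scalar function
$f$ near $(y,t_0)$, with $f(y,t_0)=0$, such that
\[
X(y',t)=\bx+P(y'-y)+f(y',t)\nu\qquad\text{satisfies}\qquad\Phi(X,y',\rho(t,j))=0.
\]
Define
\[
\tilde\varphi(y',t+j)=\varphi(X,t)=\varphi(X,t)+\theta\,\Phi(X,y',\rho(t,j)).
\]
If $y'\in E_{t+j}$ and $t\le t_0$, then $X\in A_t$, so $\tilde\varphi\ge0$. We
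differentiate the last expression, whose $X$-gradient vanishes at the base point.
This gives
\[
D\tilde\varphi=\theta p',\qquad
\tilde\varphi_t\ge\varphi_t+\theta(1-\kappa)\Lambda\rho.
\]
For a unit vector $\xi\perp p'$ we have $P\xi\perp p$, hence $\del_\xi f=0$. So by
\eqref{hess},
\[
D^2\tilde\varphi\,\xi\cdot\xi\le D^2\varphi\,P\xi\cdot P\xi+C\theta\rho,
\]
where $C$ does not depend on $\Lambda$. If $y\in\del\Omega$, then $G(y,p')>0$ by
Lemma \ref{phi2}. Thus Lemma \ref{lemE}(a) applies in all cases, and
\[
0\ge\cM\tilde\varphi\ge\cM\varphi+\theta\rho\big((1-\kappa)\Lambda-C\big).
\]
We fix $\Lambda$ by $(1-\kappa)\Lambda=C+2$. Since $|D\varphi|\le2\theta$ and
$\rho\ge r$, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $x\in\bO$, $t\le\e$ and $\dist(x,A_t)\le r$. Lemmas \ref{phi1}(a) and
\ref{lemE}(c) give $\dist(x,E_0)\le C_1r$. We take $\lambda\ge(1+C_1[v_0]_1)r$.
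Then $v_0(x)\ge r$, and by \eqref{wb}
\begin{equation}\label{init}
w(x,0)\ge1\qquad\text{if }\dist(x,A_t)\le r\text{ for some }t\le\e.
\end{equation}
Define $s_0$ by $q(s_0)=1-\e^3/4$. Let $\chi$ be smooth and nondecreasing, with
$\chi=1$ on $[0,\frac12]$ and $\chi(s)=s$ for $s\ge2$. For $s\ge0$ put
\[
Q(s)=1-\e^3\chi\big(\e^{-3}(1-q(s_0-s))\big).
\]
This function is nonincreasing and equals $1-\e^3$ near $0$. Where
$Q\ge1-3\e^3$ we have $|Q'|+|Q''|+|Q'|/s\le C\e^3$. Where $Q<1-2\e^3$ we have
$Q(s)=q(s_0-s)$. Finally, $Q(s)\ge-1+\e^2/2$ implies $s\le Cl$. We claim that
\begin{equation}\label{claim}
w(x,t)>Q\big(\dist(x,A_t)/\e\big)\qquad\text{in}\quad\bO\times[0,T],
\end{equation}
where the right hand side is $-1$ if $A_t$ is empty. Since $E_t\subset A_t$, the
theorem follows from \eqref{claim} and \eqref{wb}.

The claim holds at $t=0$ by \eqref{wb} and \eqref{init}. Its right hand side is
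upper semicontinuous. So if it fails, it does so at a first time $t_0>0$. By
Lemma \ref{lemA}(b) the non-strict inequality still holds at $t_0$, with equality
at some $x_0$. Let $\bx\in A_{t_0}$ be nearest to $x_0$. Then
$|x_0-\bx|\le C\e l$, and
\begin{equation}\label{touch}
w(\cdot,t_0)\ge Q(|\cdot-\bx|/\e)\quad\text{in }\bO,\qquad
\text{with equality at }x_0.
\end{equation}

\emph{Case 1: $w(x_0,t_0)\ge1-3\e^3$.} Here $g(w)\le C\e^3$ at $(x_0,t_0)$. If
$x_0\in\del\Omega$, then \eqref{touch} gives $\cB w\le C\e^3$, against \eqref{Bw}.
If $x_0\in\Omega$, then Lemma \ref{lemA}(b) gives
$\e^2w_t\le C\e|Q'|/r\le C\e^3$. Together with \eqref{touch} this yields
$\cL w\le C\e^3$ and $\e|Dw|\le C\e^3$, against \eqref{Lw}.

From now on $w(x_0,t_0)<1-3\e^3$, so $\bx\ne x_0$. Put $e=(\bx-x_0)/|\bx-x_0|$.

\emph{Case 2: $x_0,\bx\in\Omega$.} By \eqref{touch}, at $(x_0,t_0)$ we have
$\e Dw=g(w)e\ne0$ and $\e^2D^2w\,e\cdot e\ge W'(w)$. The function
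\[
\varphi(x,t)=w(x+x_0-\bx,t)-w(x_0,t_0)
\]
is nonnegative on $A\cap\{t\le t_0\}$ near $(\bx,t_0)$, because $Q$ is
nonincreasing. Lemma \ref{lemA}(c) now gives $\cL w\le-\e r\,g(w)$ at $(x_0,t_0)$.
This contradicts \eqref{Lw}, since $r\gg\e$.

\emph{Case 3: $x_0$ or $\bx$ lies on $\del\Omega$.} If the first alternative of
Lemma \ref{lemA}(a) held, $\bx$ would be a local minimum of $|\cdot-x_0|$ in
$\bO$. Then $\bx\in\del\Omega$ and $x_0-\bx$ is a small positive multiple of
$n(\bx)$, which is impossible. So \eqref{inA} holds, and $\bx$ minimizes
$|\cdot-x_0|$ on the set on its right hand side with $t=t_0$.

If $\bx\in\Omega$, then $e=\nu$, and we put $z=x_0\in\del\Omega$. By \eqref{Bw},
\eqref{touch} and (HB),
\[
-C\e^2g(w)\le\cB w\le g(w)\big(\kappa-\nu\cdot Dd(z)\big),
\]
so $\nu\cdot Dd(z)\le\bar\kappa$. If $\bx\in\del\Omega$, we put $z=\bx$. As
$\nu\ne-Dd(z)$, the multiplier rule gives $e=\theta_1\nu+\theta_2Dd(z)$ with
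$\theta_i\ge0$, and $\theta_1+\theta_2\ge1$. On the other hand $d(x_0)\ge0$ forces
$e\cdot Dd(z)\le C\e l$. So again $\nu\cdot Dd(z)\le\bar\kappa$.

In both situations $|z-\bx|+|z-x_0|\le C\e l\ll r^2$. Lemma \ref{lemA}(a)
therefore gives the lower bound in \eqref{ang} as well. We know that $w\ge1-\e^3$
on $A\cap\{t\le t_0\}$. By \eqref{inA}, \eqref{init} and $\e\ll\tau$, the
hypotheses of Lemma \ref{spread} hold with $M$ independent of $\e$. Hence
$w(x_0,t_0)\ge1-2\e^3$, a contradiction. This proves \eqref{claim}.
\end{proof}

\section{Contact energies for which Young's law fails}\label{sec:fail}

In this section we prove Theorem \ref{fail}. A receding phase leaves a metastable
film on the wall, and the film changes the contact angle. We detect this by
applying Theorem \ref{main}(a) with a different contact energy.

By symmetry we may assume $\sigma'\le0$, so that $-1<a\le0$. Let
\[
\Omega=B_6(0)\setminus\big(\bar B_1(2e_1)\cup\bar B_1(-2e_1)\big)\subset\R^2,
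\qquad v_0(x)=4-|x|,
\]
and write $u=u^{\e,0}$. By the strong maximum principle, $|u|<1$.

\emph{A second contact energy.} Let $s^*$ be the supremum of the nonempty open
set $\{\sigma'<-g\}\subset(-1,1)$. For $s_1$ in this set, define the continuous
function $\beta_0=-1$ on $[-1,s_1]$ and $\beta_0=\max(\sigma'/g,-1)$ on $[s_1,1]$.
As $s_1\to s^*$, condition \eqref{dry} gives
\[
\int_{-1}^1\beta_0g\ \longrightarrow\ \sigma(1)-\sigma(s^*)-\psi(s^*)<c_0a.
\]
So we can fix $s_1$, and a smooth $\beta$ with $\beta_0<\beta<1$ on $[-1,1]$, such
that $\tilde a:=c_0^{-1}\int\beta g<a$. Define $\tilde\sigma$ by
$\tilde\sigma_u=\beta g$ on the two inner circles and $\tilde\sigma=0$ on the
outer one. Then $\tilde\sigma$ satisfies (HB). We also fix
$|a|<k_1<k_2<|\tilde a|<1$.

\emph{The film.} For small $\delta>0$ let
$f'=-\big(2W(f)+\delta(2+f)\big)^{1/2}$, $f(0)=s_1$. Then $f$ reaches $-1$ at a
finite $h_1$, $f''=W'(f)+\delta/2$, and $\sigma'(s_1)<f'(0)$. So for small $\e$,
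$f(d/\e)$ is a strict subsolution of \eqref{AC}--\eqref{RB} in the layers
$\{d\le\e h_1\}$ around the inner circles. It lies strictly below $u$ at $t=0$ and
on $\{d=\e h_1\}$, hence everywhere in these layers. Thus $u>s_1$ on the inner
circles for all times. It follows that $\tilde\sigma_u(x,u)\ge\sigma'(u)$ on
$\del\Omega$, so $u$ is a supersolution for the contact energy $\tilde\sigma$.

\emph{The limit of $u$.} Let $\chi$ be smooth, nondecreasing, zero on
$(-\infty,0]$, positive on $(0,\infty)$, and constant near $k_2$. Put
$\underline v=\chi(k_2-|x_2|)$ if $|x_1|<2$, and $\underline v=0$ otherwise. This
function is smooth on $\bO$, and its level lines are straight. On the inner
circles
\[
D\underline v\cdot n+\tilde a|D\underline v|=(|x_2|+\tilde a)|D\underline v|\le0,
\]
and $\underline v=0$ near the outer circle. So $\underline v$ is a stationary
subsolution of the limit problem for $\tilde\sigma$. Theorem \ref{main}(a) shows
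that, for every $t\ge0$, $u\to1$ on $O=\{|x_1|<1,\ k_1<x_2<k_2\}$.

\emph{The sign of $v$.} Let $E=\{v\ge0\}$. Lemma \ref{lemE}(b) with
$\varphi=25-|x|^2$ gives $E_t\subset B_5(0)$. Next take
$\varphi=k(t)-x_2-\delta|x|^2$, where $k$ is smooth, $-\delta\le k'\le0$,
$k(0)=5$, and $k=k_1$ for $t\ge t_1$. For small $\delta$ we have $\varphi>0$ on
$E_0$, $D\varphi\ne0$, and $\cM\varphi=k'+2\delta>0$. At zeros of $\varphi$ on the
inner circles,
\[
G(x,D\varphi)=x_2+a+O(\delta)\ge k_1-|a|-C\delta>0.
\]
By Lemma \ref{lemE}(b), $\varphi>0$ on $E$. Hence $v<0$ in $O\times(t_1,\infty)$,
and Theorem \ref{fail} is proved. \qed

\appendix
\section{The test function $\Phi$}\label{sec:phi}

\subsection{Construction}
For $x,y\in\R^N$ and $\rho>0$ we define
\[
\Phi(x,y,\rho)=\big|y+\rho\,a(y)Dd(y)-x\big|-\rho-K\rho\big(d(x)+d(y)\big).
\]
The set $\{\Phi(\cdot,y,\rho)\le0\}$ is nearly a ball. Its center is shifted so
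that it meets a flat wall at about Young's angle when $y$ is on the wall. The
shift plays the part of the corrector in the test function of \cite{Ba,JG}, and
the last term is their term $-B(d(x)+d(y))$ with $B=K\rho$. Unions of balls of
variable radius are also familiar from \cite{Caf}. The constant $K$ is fixed in
Lemma \ref{phi2}. Below, $x,y\in\bO$ and $\rho\le\rho_0$, where $\rho_0$ is small
depending on $K$.

\subsection{Properties}

\begin{lemma}[Derivatives]\label{phi1}
(a) We have $\Phi(y,y,\rho)<0$, and $\Phi\le0$ implies $|x-y|\le(2+2K)\rho$. The
function $\Phi$ is $2$-Lipschitz in $y$, and Lipschitz in $\rho$ with
$-C\le\del_\rho\Phi\le-(1-\kappa)$.

\smallskip\noindent
(b) Let $\Phi(x,y,\rho)=0$. Then $\Phi$ is smooth near $(x,y,\rho)$. The vectors
$p=-D_x\Phi$ and $p'=D_y\Phi$ have lengths in $[\frac12,2]$, and
$|p-p'|\le C\rho$. For all $\xi,\xi',x'\in\R^N$,
\begin{gather}
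D^2_{(x,y)}\Phi\,(\xi,\xi')\cdot(\xi,\xi')\le\frac C\rho|\xi-\xi'|^2
+C\rho\big(|\xi|^2+|\xi'|^2\big),\label{hess}\\
\Phi(x',y,\rho)\le-p\cdot(x'-x)+\frac C\rho|x'-x|^2.\label{semi}
\end{gather}
\end{lemma}

\begin{proof}
Part (a) follows from $|aDd|\le\kappa$ and $0\le d\le1$ in $\bO$. For (b), write
$y+\rho\,a(y)Dd(y)-x=\ell e$ with $|e|=1$ and
$\ell=\rho\big(1+K(d(x)+d(y))\big)\ge\rho$. Then
\begin{equation}\label{pp}
p=e+K\rho Dd(x),\qquad p'=e-K\rho Dd(y)+\rho\,D(aDd)(y)^Te.
\end{equation}
The left hand side of \eqref{hess} is at most
$\ell^{-1}|\xi'-\xi+\rho D(aDd)\xi'|^2+C\rho(|\xi|^2+|\xi'|^2)$. Finally,
\eqref{semi} follows from $|\ell e-\xi|\le\ell-e\cdot\xi+|\xi|^2/(2\ell)$ and
Taylor's formula for $d$.
\end{proof}

\begin{lemma}[Boundary conditions]\label{phi2}
If $K$ is large enough and $\Phi(x,y,\rho)=0$, then
\[
\frac p{|p|}\cdot Dd(x)\ge a(x)+\rho\quad\text{if }d(x)\le\rho^2,\qquad\qquad
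G(y,p')>0\quad\text{if }y\in\del\Omega.
\]
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $K$. In both cases
$d(x)+d(y)\le(4+2K)\rho$. So for small $\rho_0$ we have $K\rho\le1$,
$\ell\le2\rho$, $|x-y|\le3\rho$, and $0\le\ell-\rho\le d(x)+d(y)$.

If $d(x)\le\rho^2$, then $|Dd(x)|=1$, and Taylor's formula gives
\[
\ell\,e\cdot Dd(x)=d(y)-d(x)+a(x)\rho+O(\rho^2)\ge a(x)\ell-C\rho^2.
\]
By \eqref{pp}, $p\cdot Dd(x)-a(x)|p|\ge((1-\kappa)K-C)\rho$. If $y\in\del\Omega$,
then
\[
\ell\,e\cdot Dd(y)=-d(x)+a(y)\rho+O(\rho^2)\le a(y)\ell+C\rho^2,
\]
and \eqref{pp} gives $G(y,p')\ge((1-\kappa)K-C)\rho$. We take
$(1-\kappa)K=C+2$.
\end{proof}

\section{The contact profile $U$}\label{sec:U}

Given $z\in\del\Omega$ and $\gamma,H>0$, we set $\Sigma=\R\times[0,2H]$, with
coordinates $(x,h)$, and
\[
\alpha(h)=a(z)+\gamma(1+h),\qquad\Gamma(s)=\frac s{\sqrt{1-s^2}},\qquad
\zeta(h)=-\int_0^h\Gamma(\alpha).
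\]
The curve $x=\zeta(h)$ is a circular arc that leaves the wall at almost Young's
angle. We construct a strict subsolution whose interface follows this arc.
Constants in this appendix do not depend on $z$, $\gamma$ or $H$.

\begin{lemma}\label{prof}
Assume (H1) and (HB). Let $H$ be large and $0<\gamma H\le(1-\kappa)/6$. There is a
smooth $U:\Sigma\to(-1,1)$ such that
\begin{gather}
\Delta U=W'(U)+\gamma g(U),\qquad
U_h=\sigma_u(z,U)+\gamma g(U)\quad\text{on }\{h=0\},\label{U1}\\
|DU|+|D^2U|\le Cg(U),\label{U2}
\end{gather}
and, whenever $C\log H\le\rho\le H$,
\begin{equation}\label{U3}
|U(x,h)-\sign(x-\zeta(h))|\le Ce^{-c\rho}\qquad\text{if}\quad h\le H,\quad
|x-\zeta(h)|\ge\rho.
\end{equation}
\end{lemma}

\subsection{Construction}
Write $a=a(z)$, $b=\sqrt{1-\alpha^2}$ and $\mathbf e=(b,\alpha)$. On $[0,2H]$ we
have $a\le\alpha\le a+(1-\kappa)/2$, so $|\alpha|\le\bar\kappa$. The function
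$\hat\sigma=\sigma(z,\cdot)-\sigma(z,-1)-a\psi$ vanishes at $\pm1$, and (HB) gives
\begin{equation}\label{sig}
|\hat\sigma|\le Cg^2,\qquad
-\hat\sigma\le\min\big\{(\kappa+a)\psi,\ (\kappa-a)(c_0-\psi)\big\}.
\end{equation}
Extend $g$ and $\hat\sigma$ by zero outside $[-1,1]$. Completing the square in the
manner of Modica and Mortola (cf.\ \cite{Mo}), we minimize
\[
J(U)=\frac12\int_0^{2H}I(h)\,dh+\int_\R\hat\sigma(U(x,0))\,dx,\qquad
I(h)=\int_\R|DU-g(U)\mathbf e|^2dx,
\]
over the class $\mathcal A$ of functions with $U-q(x)\in H^1(\Sigma)$. The
functional is continuous on $\mathcal A$, and truncation to $[-1,1]$ does not
increase it. So we may assume $|U|\le1$. The function
$P(x,h)=q\big(b(h)(x-\zeta(h))\big)$ satisfies
\begin{equation}\label{P}
DP-g(P)\mathbf e=\big(0,\ g(P)\,b'\,(x-\zeta)\big),\qquad\text{so}\qquad
\int_\R|DP-g(P)\mathbf e|^2dx\le C\gamma^2.
\end{equation}
In particular $\inf J\le C$.

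\emph{Coercivity.} Let $F=\frac12U_h^2+\frac12g^2-\alpha gU_h$, with $g=g(U)$.
Then
\[
\tfrac12|DU-g\mathbf e|^2=\tfrac12U_x^2+F-b\,\del_x\psi(U),
\]
\[
F\ge c(U_h^2+g^2),\qquad F\ge(1-\alpha)\del_h\psi(U),\qquad
F\ge-(1+\alpha)\del_h\psi(U).
\]
Fix $x$ and $h_0\le H$. Since $\min(\psi,c_0-\psi)\le Cg^2$, there is
$h_1\le h_0$ at which $\psi(U)$ or $c_0-\psi(U)$ is at most
$Ch_0^{-1}\int_0^{h_0}F$. Integrate $\del_h\psi(U)$ from $0$ to $h_1$ and use the
corresponding bound in \eqref{sig}. Both $(\kappa+a)/(1+\alpha)$ and
$(\kappa-a)/(1-\alpha)$ are at most $1-(1-\kappa)/4$. So for a large constant
$h_0$,
\[
-\hat\sigma(U(x,0))\le\vartheta\int_0^{h_0}F\,dh,\qquad
\vartheta=1-\frac{1-\kappa}8.
\]
As $\int_\R\del_x\psi(U)\,dx=c_0$, this has two consequences. First,
\begin{equation}\label{coer}
J(U)\ge\frac{1-\vartheta}2\int_0^{2H}I\,dh-c_0h_0.
\end{equation}
Second,
\begin{equation}\label{slice}
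J(U)+c_0\int_0^{2H}b\,dh
=\int_\R\Big[\int_0^{2H}\big(\tfrac12U_x^2+F\big)dh+\hat\sigma(U(x,0))\Big]dx,
\end{equation}
where the square bracket is at least $c\int_0^{2H}(|DU|^2+g^2)\,dh$.

\emph{A monotone minimizer.} By the direct method, $J$ has a minimizer $U_R$ among
the functions equal to $\pm1$ for $\pm x\ge R$. By density,
$J(U_R)\to\inf_{\mathcal A}J$. We show that $U_R$ is nondecreasing in $x$ by the
standard comparison of minimizers. Let $V=U_R(\cdot+s,\cdot)$, $0<s<R$. Then
$\min(U_R,V)$ competes with $U_R$, and $\max(U_R,V)$ competes with $V$. Their
energies add up to $J(U_R)+J(V)$, so $\min(U_R,V)$ is also a minimizer. It lies
below $U_R$, solves the same equation for $|x|<R$, and equals $U_R$ for $x>R-s$.
By the strong maximum principle it equals $U_R$.

Translate $U_R$ so that its mean over $(0,1)\times(0,2H)$ is zero. By
\eqref{slice}, a subsequence converges weakly in $H^1_{\rm loc}$ to a function $U$
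that is nondecreasing in $x$, with $\int_\Sigma(|DU|^2+g(U)^2)<\infty$. Along
suitable sequences $x\to\pm\infty$, the slices $U(x,\cdot)$ therefore tend
uniformly to constants in $\{-1,1\}$. By monotonicity and the normalization these
constants are $\pm1$. Hence $U\in\mathcal A$. The integral in \eqref{slice} has a
nonnegative integrand and is weakly lower semicontinuous on bounded intervals. So
$U$ minimizes $J$ in $\mathcal A$.

The Euler--Lagrange equations are \eqref{U1}, together with $U_h=\alpha g(U)$ on
$\{h=2H\}$. By \eqref{coer}, $\int_0^{2H}I\le C$.

\subsection{Properties}
\emph{Proof of \eqref{U2}.} By elliptic regularity $U$ is smooth, with uniform
bounds on its derivatives. Each of the functions $f=1\pm U$ is nonnegative, not
identically zero, and satisfies $\Delta f=c_1f$, with $f_h=c_2f$ on $\del\Sigma$.
Here $c_1,c_2$ are smooth functions of $U$. Harnack's inequality \cite{GT} holds
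up to $\{h=0\}$: multiply $f$ by $e^{-hc_2(x,0)}$ and reflect evenly. The same
works at $h=2H$. Together with the Schauder estimates this gives $f>0$ and
$|Df|+|D^2f|\le Cf$, which is \eqref{U2}.

\emph{Location of the interface.} Let $\|\cdot\|$ be the norm of $L^2(\R)$ at
fixed $h$. From $b\|g\|^2=c_0-\int g(U_x-bg)\,dx$ we get $\|g\|^2\le C(1+I)$. Since
$\int I\le C$ and $|\del_h\log g(U)|\le C$, it follows that $\|g\|\le C$ for every
$h$. Let $x_h$ be a zero of $U(\cdot,h)$. By monotonicity,
\begin{equation}\label{weak}
|U(x,h)-\sign(x-x_h)|\le C|x-x_h|^{-1/2}.
\end{equation}
Put $f=U(\cdot,h)-q(b(h)(\cdot-x_h))$. Then $f(x_h)=0$ and
$f'=\beta f+(U_x-bg(U))$, where $\beta/b$ is a difference quotient of $g$. So
$|\beta|\le C$, and by \eqref{weak}, $\beta\,\sign(x-x_h)\le-c$ for
$|x-x_h|\ge C$. Variation of constants bounds $|f|$ by the convolution of
$Ce^{-c|x|}$ with $|U_x-bg|$. Hence
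\[
\|f\|^2+\|f'\|^2\le CI(h).
\]
Now compare $U$ with the function that equals $U$ at heights $h'\le h$, and equals
\[
P(x-x_h+\zeta(h),h')+(1+h-h')^+f(x)
\]
at heights $h'>h$. By minimality and \eqref{P}, the quantity
$\mathcal E(h)=\int_h^{2H}I$ satisfies
\[
\mathcal E(h)\le CI(h)+C\gamma^2H\le-C\mathcal E'(h)+C/H.
\]
Thus $\mathcal E(h)\le Ce^{-ch}+C/H$. Splitting the next integral at $h=C\log H$
and using the Cauchy--Schwarz inequality, we get
\[
\int_0^{2H}I^{1/2}dh\le C\log H.
\]
Let $y(h)=\int_\R\big(\mathbf 1_{x>0}-\psi(U)/c_0\big)dx$. Then
$|y(h)-x_h|\le C\|g\|^2\le C$, and
\[
c_0|y'-\zeta'|
=\Big|\int_\R g\,\Big[(U_h-\alpha g)-\frac\alpha b(U_x-bg)\Big]dx\Big|\le CI^{1/2}.
\]
We translate $U$ so that $y(0)=0$. Then $|x_h-\zeta(h)|\le C\log H$ on $[0,2H]$.

\emph{Proof of \eqref{U3}.} Let $h_1\le H$ and $x_1-\zeta(h_1)\ge\rho$; the other
sign is symmetric. Consider the square centered at $(x_1,h_1)$ with half side
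$c\rho$, intersected with $\{h\ge0\}$. In this set $x-x_h\ge\rho/4$. So by
\eqref{weak}, $f=1-U$ is $o(1)$ there as $H\to\infty$, and \eqref{U1} gives
\[
\Delta f\ge(m_+^2-o(1))f,\qquad
-f_h\le(\kappa m_++o(1))f\quad\text{on }\{h=0\}.
\]
Let $\bar f=\omega_+(h)\big(\cosh\delta(x-x_1)+\cosh\delta(h-h_1)\big)$. By
\eqref{om}, for a small constant $\delta$ and large $H$, this function satisfies
the opposite inequalities strictly. Hence $f/\bar f$ attains its maximum on a side
of the square, where $\bar f\ge\frac12e^{c\delta\rho}$. It follows that
$f(x_1,h_1)\le Ce^{-c\delta\rho}$, and Lemma \ref{prof} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AM} H. Abels and M. Moser. Convergence of the Allen--Cahn equation with a
nonlinear Robin boundary condition to mean curvature flow with contact angle close
to $90^\circ$. \emph{SIAM J. Math. Anal.} 54 (2022); arXiv:2105.08434.

\bibitem{ADM} M. Alfaro, J. Droniou and H. Matano. Convergence rate of the
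Allen--Cahn equation to generalized motion by mean curvature.
\emph{J. Evol. Equ.} 12 (2012).

\bibitem{Ba} G. Barles. Nonlinear Neumann boundary conditions for quasilinear
degenerate elliptic equations and applications.
\emph{J. Differential Equations} 154 (1999), 191--224.

\bibitem{BDL} G. Barles and F. Da Lio. A geometrical approach to front propagation
problems in bounded domains with Neumann-type boundary conditions.
\emph{Interfaces Free Bound.} 5 (2003), 239--274.

\bibitem{Caf} L. A. Caffarelli. A Harnack inequality approach to the regularity of
free boundaries, I. \emph{Rev. Mat. Iberoamericana} 3 (1987).

\bibitem{Ca} J. W. Cahn. Critical point wetting. \emph{J. Chem. Phys.} 66 (1977).

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity
solutions of second order partial differential equations.
\emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{EG} T. Eto and Y. Giga. A convergence result for a minimizing movement
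scheme for mean curvature flow with prescribed contact angle in a curved domain.
arXiv:2402.16180.

\bibitem{EJ} T. Eto and J. Jang. Convergence of a minimizing movement scheme for
contact-angle mean curvature flow in a smooth bounded domain. arXiv:2607.00094.

\bibitem{ESS} L. C. Evans, H. M. Soner and P. E. Souganidis. Phase transitions and
generalized motion by mean curvature. \emph{Comm. Pure Appl. Math.} 45 (1992).

\bibitem{FM} P. C. Fife and J. B. McLeod. The approach of solutions of nonlinear
diffusion equations to travelling front solutions.
\emph{Arch. Rational Mech. Anal.} 65 (1977).

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential
Equations of Second Order.} Springer, 1983.

\bibitem{HL} S. Hensel and T. Laux. BV solutions for mean curvature flow with
constant contact angle: Allen--Cahn approximation and weak-strong uniqueness.
arXiv:2112.11150.

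\bibitem{HM} S. Hensel and M. Moser. Convergence rates for the Allen--Cahn
equation with boundary contact energy: the non-perturbative regime.
\emph{Calc. Var. Partial Differential Equations} 61 (2022); arXiv:2112.11173.

\bibitem{IS} H. Ishii and M.-H. Sato. Nonlinear oblique derivative problems for
singular degenerate parabolic equations on a general domain.
\emph{Nonlinear Anal.} 57 (2004), 1077--1098.

\bibitem{JG} E. R. Jakobsen and C. A. Georgelin. Continuous dependence results for
non-linear Neumann type boundary value problems.
\emph{J. Differential Equations} 245 (2008).

\bibitem{KT} T. Kagaya and Y. Tonegawa. A singular perturbation limit of diffused
interface energy with a fixed contact angle condition.
\emph{Indiana Univ. Math. J.} 67 (2018).

\bibitem{KKR} M. Katsoulakis, G. T. Kossioris and F. Reitich. Generalized motion
by mean curvature with Neumann conditions and the Allen--Cahn model for phase
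transitions. \emph{J. Geom. Anal.} 5 (1995).

\bibitem{MTTW} K. Marshall-Stevens, M. Takada, Y. Tonegawa and M. Workman.
Gradient flow of phase transitions with fixed contact angle. arXiv:2411.17979.

\bibitem{Mo} L. Modica. Gradient theory of phase transitions with boundary contact
energy. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987).

\bibitem{OS} N. C. Owen and P. Sternberg. Gradient flow and front propagation with
boundary contact energy. \emph{Proc. Roy. Soc. London Ser. A} 437 (1992).

\end{thebibliography}
\end{document}
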